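\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\title{Infinitesimal Einstein deformations of Cheng--Yau metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $L^2$ kernel of the linearized Einstein operator for the complete K\"ahler--Einstein metric of a strictly pseudoconvex domain. In every complex dimension $n\ge2$, it is isomorphic to the first compactly supported cohomology group of the holomorphic tangent bundle. In particular, it vanishes for domains in Stein surfaces, the case left open by Matsumoto. Without the Stein assumption, we show that the kernel can be nonzero, and even arbitrarily large, in every dimension.
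\end{abstract}

\maketitle

\section{Introduction}

Asymptotically complex hyperbolic (ACH) Einstein metrics are complete Einstein metrics whose conformal infinity is a CR structure. The basic examples are the K\"ahler--Einstein metrics of Cheng and Yau \cite{CY} on strictly pseudoconvex domains. Deformations of an ACH Einstein metric $g$ are governed by the operator $P=\nabla^*\nabla-2\mathring R$ on symmetric $2$-tensors. Its $L^2$ kernel $\ker_{(2)}P$ is called the \emph{obstruction space}, and $g$ is called \emph{nondegenerate} if this space is zero.

There have been several studies of this condition. Following the work of Graham and Lee \cite{GL} on real hyperbolic space, Roth \cite{Roth} and Biquard \cite{Biquard} showed that a nondegenerate metric follows every small deformation of its conformal infinity, in a locally unique way. They applied this to the unit ball. Biquard and Rollin \cite{BR} attached $1$-handles to nondegenerate ACH Einstein manifolds. Matsumoto \cite{Mat1} proved that the Cheng--Yau metric of a strictly pseudoconvex domain in a Stein manifold of dimension $n\ge3$ is nondegenerate; see also his survey \cite{Mat2}. His method does not reach $n=2$, and he records that case as unsolved. Van Coevering \cite{vC} studied Cheng--Yau metrics on domains which are not Stein. It is natural to ask whether all of these metrics are nondegenerate.

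In this paper, we answer both questions by computing the obstruction space. Let $\Omega$ be a relatively compact, smoothly bounded, strictly pseudoconvex domain in a complex manifold $X$ of dimension $n\ge2$. We assume that the canonical bundle $K$ is positive near $\overline\Omega$, which is automatic if $X$ is Stein. Then $\Omega$ carries a Cheng--Yau metric. We write $T$ for the holomorphic tangent bundle.

The computation has three steps. First, in Section \ref{sec:comparison}, we use Koiso's observation \cite{Koiso} to turn elements of $\ker_{(2)}P$ into harmonic $T$-valued $(0,1)$-forms, and we estimate their decay. Second, in the same section, we pass to a metric which is smooth across $\partial\Omega$. There the forms can be extended by zero, and a Hardy inequality for $\db$ controls their primitives. Third, in Section \ref{sec:main}, we combine these facts with Serre duality to obtain the main result.

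\begin{maintheorem}
The obstruction space of the Cheng--Yau metric of $\Omega$ is isomorphic to
\[
H^1_c(\Omega,T)\cong H^{n-1}(\Omega,K\otimes T^*)^*.
\]
\end{maintheorem}

The idea of comparing the obstruction space with $H^1_c(\Omega,T)$ is not ours. Matsumoto's proof for $n\ge3$ passes through this group. We also recall that its vanishing is stated in \cite{BR} as a sufficient condition for nondegeneracy. We do not use that statement, and since the later paper \cite{Mat1} lists $n=2$ as open, we prove both directions in full. In Section \ref{sec:examples}, we deduce the following.

\begin{maintheorem}
The Cheng--Yau metric of a smoothly bounded strictly pseudoconvex domain $\Omega$ in a Stein surface is nondegenerate. Every CR structure on the contact distribution of $\partial\Omega$ which is close to the natural one is the conformal infinity of a locally unique ACH Einstein metric on $\Omega$.
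\end{maintheorem}

The nearby CR structures are not required to be embeddable. The other direction of Theorem A allows us to detect degenerate metrics by algebraic geometry.

\begin{maintheorem}
Let $n\ge2$ and $d\ge n+1$. The part of the hypersurface
\[
w^3=z_1^{3d-1}+\dots+z_n^{3d-1}
\]
inside the unit ball of $\C^{n+1}$ has a resolution $\Omega$ which carries a Cheng--Yau metric, and the obstruction space of this metric has real dimension at least $2\binom{n+d-2}{n-1}$.
\end{maintheorem}

To our knowledge, these are the first examples of degenerate ACH Einstein metrics. They show that Theorem B, and Matsumoto's theorem for $n\ge3$, both fail without the Stein assumption.

\section{Preliminaries}

\subsection{Cheng--Yau metrics}
We fix a smooth defining function $\rho$ with $\Omega=\{\rho>0\}$. We choose it so that $d\rho\ne0$ and $-\rho$ is strictly plurisubharmonic on a collar $\{|\rho|\le2\delta\}$ of $\partial\Omega$. We put $\psi=-\log\rho$.

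The \emph{Cheng--Yau metric} is the unique complete K\"ahler metric $g$ on $\Omega$ with $\Ric=-(n+1)g$. For its existence and boundary behaviour we refer to \cite{CY}, \cite{LM}, \cite[Section 3]{vC} and \cite[Section 1]{Mat1}. The metric is ACH, and its conformal infinity is the natural CR structure of $\partial\Omega$. We use the following two properties, where $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$ and $o(1)$ denotes a tensor whose $g$-norm tends to zero at $\partial\Omega$:
\begin{align}
\omega&=i\partial\db\psi+o(1),\label{eq:CY1}\\
R_{j\bar kl\bar m}&=-(g_{j\bar k}g_{l\bar m}+g_{j\bar m}g_{l\bar k})+o(1).\label{eq:CY2}
\end{align}

Let $h$ be a smooth Hermitian metric on $X$. We have
\[
i\partial\db\psi=\rho^{-1}i\partial\db(-\rho)+i\partial\psi\wedge\db\psi .
\]
So \eqref{eq:CY1} gives a constant $C$ such that, on $\Omega$,
\begin{gather}
|\partial\psi|_g^2\le1+o(1),\qquad C^{-1}\rho^{-1}h\le g\le C\rho^{-2}h,\label{eq:compare}\\
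C^{-1}\rho^{-n-1}dV_h\le dV_g\le C\rho^{-n-1}dV_h.\label{eq:volume}
\end{gather}
Norms without a subscript and the space $L^2$ refer to $g$.

\subsection{Einstein deformations}
The role of nondegeneracy is explained by the following result. We state it in the form given in \cite[Section 1.3]{Mat1}, where the weighted H\"older spaces are defined.

\begin{proposition}[\cite{Roth}, {\cite[Th\'eor\`eme I.4.8]{Biquard}}]\label{prop:RB}
Let $g$ be a nondegenerate ACH Einstein metric with conformal infinity $J$. Every partially integrable CR structure on the same contact distribution which is sufficiently $C^{2,\gamma}$-close to $J$ is the conformal infinity of an ACH Einstein metric $g'$. Any ACH Einstein metric in a sufficiently small weighted H\"older neighbourhood of $g'$ pulls back to $g'$ by a diffeomorphism which is the identity on the boundary.
\end{proposition}

In real dimension three, the partial integrability condition is empty.

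\subsection{Cohomology with compact support}
The group $H^1_c(\Omega,T)$ is the quotient of the space of $\db$-closed $T$-valued $(0,1)$-forms with compact support by the forms $\db V$, where $V$ has compact support. It can be computed with smooth forms or with currents.

Let $\Omega'=\{\rho>-\delta\}$, and let $F$ be a holomorphic vector bundle on $X$. By the theorem of Andreotti and Grauert \cite{AG}, for $q\ge1$ the restriction $H^q(\Omega',F)\to H^q(\Omega,F)$ is an isomorphism of finite dimensional spaces. Since $n\ge2$, Serre duality \cite{Serre} applies in degree $n-1$ and gives the following.

\begin{proposition}\label{prop:serre}
We have $H^1_c(\Omega,T)\cong H^{n-1}(\Omega,K\otimes T^*)^*$. Extension by zero is an isomorphism $H^1_c(\Omega,T)\to H^1_c(\Omega',T)$.
\end{proposition}

\section{Comparison of operators and metrics}\label{sec:comparison}

\subsection{The Einstein operator and the Dolbeault Laplacian}
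Let $\Box=\db\db^*+\db^*\db$, and let $\cH$ be the space of $T$-valued $(0,1)$-forms $\alpha\in L^2$ with $\Box\alpha=0$. Since $g$ is complete, such forms satisfy $\db\alpha=0$ and $\db^*\alpha=0$.

We work in a unitary frame and sum over repeated indices. Lowering the vector index, we write a $T$-valued $(0,1)$-form as $\alpha_{\bar a\bar j}$, with $\bar a$ the form index. We define
\[
(\cR\alpha)_{\bar a\bar j}=R_{k\bar al\bar j}\,\alpha_{\bar k\bar l}.
\]
By the K\"ahler symmetries, $\cR$ takes values in symmetric tensors and kills skew-symmetric ones. By \eqref{eq:CY2}, $\cR$ is bounded and
\begin{equation}\label{eq:Rbound}
\langle\cR\alpha,\alpha\rangle\ge-(2+o(1))|\alpha|^2 .
\end{equation}
The next formulas are classical (cf.\ \cite{CV}).

\begin{lemma}\label{lem:bochner}
For a section $V$ of $T$ and a $T$-valued $(0,1)$-form $\alpha$, we have
\begin{align}
\Box V&=-\nabla_{\bar k}\nabla_kV+(n+1)V,\label{eq:B0}\\
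\Box\alpha&=-\nabla_{\bar k}\nabla_k\alpha+(n+1)\alpha+\cR\alpha.\label{eq:B1}
\end{align}
\end{lemma}

\begin{proof}
The Ricci identity reads $[\nabla_k,\nabla_{\bar a}]V_{\bar j}=R_{l\bar jk\bar a}V_{\bar l}$. Hence $[\nabla_k,\nabla_{\bar k}]$ acts as $-(n+1)$ on each barred lower index. Since $\Box V=-\nabla_k\nabla_{\bar k}V$, we get \eqref{eq:B0}. Similarly,
\begin{align*}
(\Box\alpha)_{\bar a\bar j}&=-\nabla_k\nabla_{\bar k}\alpha_{\bar a\bar j}+[\nabla_k,\nabla_{\bar a}]\alpha_{\bar k\bar j}\\
&=-\nabla_{\bar k}\nabla_k\alpha_{\bar a\bar j}+2(n+1)\alpha_{\bar a\bar j}-(n+1)\alpha_{\bar a\bar j}+(\cR\alpha)_{\bar a\bar j}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:weighted}
Let $\alpha\in\cH$, and let $f$ be a bounded real Lipschitz function on $(\Omega,g)$. Then
\begin{equation}\label{eq:weighted}
\int_\Omega f^2\left((n+1)|\alpha|^2+\langle\cR\alpha,\alpha\rangle\right)dV_g\le\int_\Omega|\partial f|^2|\alpha|^2dV_g .
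\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f$ has compact support. Since $\alpha$ is closed and coclosed, we have pointwise
\[
|\db(f\alpha)|^2+|\db^*(f\alpha)|^2=|\partial f|^2|\alpha|^2 .
\]
By \eqref{eq:B1}, the integral of the left side is at least the left side of \eqref{eq:weighted}. For general $f$, completeness gives compactly supported cut-off functions $\chi_j\to1$ with $\sup|d\chi_j|\to0$. We apply the inequality to $\chi_jf$ and let $j\to\infty$.
\end{proof}

\begin{proposition}[cf.\ \cite{Koiso}, \cite{Mat1}]\label{prop:koiso}
The map $\alpha\mapsto\alpha+\bar\alpha$ is an isomorphism of real vector spaces from $\cH$ onto $\ker_{(2)}P$.
\end{proposition}

\begin{proof}
We use Koiso's pointwise identities (see also \cite[Section 12.J]{Besse}). The operator $P$ preserves the splitting of symmetric tensors into Hermitian and anti-Hermitian parts. Hermitian tensors correspond to real $(1,1)$-forms, on which $P$ becomes $dd^*+d^*d+2(n+1)$. This operator has no $L^2$ kernel on a complete manifold. An anti-Hermitian tensor has the form $\alpha+\bar\alpha$ with $\alpha_{\bar a\bar j}$ symmetric, and $P$ acts on $\alpha$ as $2\Box$.

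It remains to show that every $\alpha\in\cH$ is symmetric. By \eqref{eq:B1}, the skew-symmetric part of $\alpha$ again belongs to $\cH$. It is killed by $\cR$, so it vanishes by \eqref{eq:weighted} with $f=1$.
\end{proof}

\subsection{Decay of harmonic forms}
Sharper decay than the following is known from the Fredholm theory in \cite{Biquard}. The amount that we need follows directly from Agmon's method \cite{Agmon}.

\begin{lemma}\label{lem:decay}
Every $\alpha\in\cH$ satisfies
\begin{equation}\label{eq:decay}
\int_\Omega|\alpha|_h^2\,\rho^{-n-1}dV_h<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:compare}, \eqref{eq:Rbound} and $n\ge2$, there is a compact set $A\subset\Omega$ outside which
\[
(n+1)|\alpha|^2+\langle\cR\alpha,\alpha\rangle\ge\tfrac34|\alpha|^2,\qquad|\partial\psi|^2\le2 .
\]
We take $f=\exp\left(\frac12\min(\psi,k)\right)$ in \eqref{eq:weighted}. Outside $A$ we have $|\partial f|^2\le\frac12f^2$. Therefore
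\[
\frac14\int_{\Omega\setminus A}f^2|\alpha|^2dV_g\le C\int_A|\alpha|^2dV_g
\]
with $C$ independent of $k$. Letting $k\to\infty$, we obtain $\int_\Omega\rho^{-1}|\alpha|^2dV_g<\infty$.

By \eqref{eq:compare}, passing from $g$ to $h$ multiplies the squared norm of a covector by at most $C\rho^{-2}$, and that of a vector by at most $C\rho$. Thus $|\alpha|_h^2\le C\rho^{-1}|\alpha|^2$, and \eqref{eq:decay} follows from \eqref{eq:volume}.
\end{proof}

\subsection{Estimates across the boundary}
For a form $\eta$ on $\Omega$, let $\tilde\eta$ denote its extension by zero to $X$.

\begin{lemma}\label{lem:zero}
Let $\eta$ be a smooth $T$-valued $(0,q)$-form on $\Omega$. Suppose that $\db\eta$ has compact support and that $\int_\Omega|\eta|_h^2\rho^{-2}dV_h<\infty$. Then $\db\tilde\eta=\widetilde{\db\eta}$ as currents on $X$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function on $\mathbb R$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\chi_\varepsilon=\chi(\rho/\varepsilon)$. Then $\chi_\varepsilon\eta\to\tilde\eta$ in $L^2(h)$. The form $\db\chi_\varepsilon\wedge\eta$ is supported in $\{\varepsilon\le\rho\le2\varepsilon\}$, and its $h$-norm is at most $C|\eta|_h/\rho$. So it tends to zero in $L^2(h)$.
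\end{proof}

The next lemma is a Hardy inequality for $\db$. Its proof uses the basic weighted identity of \cite{Hor}.

\begin{lemma}\label{lem:hardy}
Let $V$ be a section of $T$ over $\Omega'$ of Sobolev class $W^{1,2}_{\rm loc}$ which vanishes outside $\overline\Omega$. For $s>0$,
\[
\int_\Omega|\db V|_h^2\,\rho^{-s}dV_h<\infty\quad\Longrightarrow\quad\int_\Omega|V|_h^2\,\rho^{-s-2}dV_h<\infty .
\]
\end{lemma}

\begin{proof}
Let $U$ be a holomorphic coordinate patch, relatively compact in a larger one, and contained in the collar. Let $f\in W^{1,2}$ be a function with compact support in $U\cap\overline\Omega$. For $\varepsilon>0$, put $\rho_\varepsilon=\rho+\varepsilon$ and $\phi=-s\log\rho_\varepsilon$. Then $\phi$ is smooth near the support of $f$. Integration by parts with respect to Lebesgue measure gives
\[
\sum_j\int|\partial_{\bar j}f|^2e^{\phi}=\sum_j\int|\partial_jf+\phi_jf|^2e^{\phi}+\sum_j\int\phi_{j\bar j}|f|^2e^{\phi}.
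\]
Since $-\rho$ is plurisubharmonic and $d\rho\neq0$, we have $\sum_j\phi_{j\bar j}\ge c\rho_\varepsilon^{-2}$ with $c>0$ independent of $\varepsilon$. Hence
\[
c\int|f|^2\rho_\varepsilon^{-s-2}\le\int|\db f|^2\rho_\varepsilon^{-s}.
\]

We cover $\partial\Omega$ by finitely many such patches and apply this inequality to the components of $V$, multiplied by a partition of unity. Away from $\partial\Omega$ the weights are uniformly bounded. So we get
\[
\int_\Omega|V|_h^2\rho_\varepsilon^{-s-2}dV_h\le C\int_\Omega\left(|\db V|_h^2+|V|_h^2\right)\rho_\varepsilon^{-s}dV_h
\]
with $C$ independent of $\varepsilon\in(0,1)$. On the set where $C\rho_\varepsilon^2\le\frac12$, the last term is absorbed by the left side. On its complement, $\rho_\varepsilon^{-s}$ is bounded independently of $\varepsilon$. The lemma follows by monotone convergence as $\varepsilon\to0$.
\end{proof}

\section{The obstruction space of Cheng--Yau metrics}\label{sec:main}

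Let $\Pi$ be the orthogonal projection from $L^2$ onto $\cH$. Harmonic forms are coclosed, so $\Pi(\db V)=0$ whenever $V$ has compact support. Therefore $\Pi$ induces a linear map
\[
\Pi:H^1_c(\Omega,T)\longrightarrow\cH .
\]

\begin{lemma}\label{lem:inj}
The map $\Pi$ is injective.
\end{lemma}

\begin{proof}
Let $\beta$ be a smooth $\db$-closed form with compact support and $\Pi\beta=0$. By the Kodaira decomposition, $\beta$ is an $L^2$ limit of forms $\db V_j$ with $V_j$ smooth and compactly supported. Formula \eqref{eq:B0} gives
\[
(n+1)\|V_j-V_k\|^2\le\|\db(V_j-V_k)\|^2 .
\]
So $V_j$ converges to a section $V\in L^2$ with $\db V=\beta$, and $V$ is smooth by ellipticity.

By \eqref{eq:compare} and \eqref{eq:volume}, we have $\int_\Omega|V|_h^2\rho^{-n-2}dV_h<\infty$. Lemma \ref{lem:zero} now shows that $\tilde V$ is holomorphic in a neighbourhood of $\partial\Omega$. It vanishes on the outer side of $\partial\Omega$, so it vanishes near $\partial\Omega$ by the identity theorem. Thus $V$ has compact support in $\Omega$, and $[\beta]=0$.
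\end{proof}

\begin{lemma}\label{lem:surj}
The map $\Pi$ is surjective.
\end{lemma}

\begin{proof}
Let $\alpha\in\cH$. By Lemmas \ref{lem:decay} and \ref{lem:zero}, $\tilde\alpha$ is a $\db$-closed current with compact support in $\Omega'$. By Proposition \ref{prop:serre}, we can write
\begin{equation}\label{eq:split}
\tilde\alpha=\tilde\beta+\db V\quad\text{on }\Omega'.
\end{equation}
Here $\beta$ is a smooth $\db$-closed form with compact support in $\Omega$, and $V$ is a distributional section of $T$ with compact support in $\Omega'$.

Since $\db V\in L^2(h)$, ellipticity shows that $V$ is of class $W^{1,2}_{\rm loc}$ and is smooth on $\Omega$. On the collar $\Omega'\setminus\overline\Omega$ it is holomorphic. Each component of this collar contains an open set near $\partial\Omega'$ on which $V=0$. Hence $V$ vanishes outside $\overline\Omega$.

By \eqref{eq:decay} and \eqref{eq:split}, Lemma \ref{lem:hardy} applies with $s=n+1$. Together with \eqref{eq:compare} and \eqref{eq:volume}, it gives
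\[
\int_\Omega|V|^2dV_g\le C\int_\Omega|V|_h^2\,\rho^{-n-3}dV_h<\infty .
\]
So both $V$ and $\db V=\alpha-\beta$ belong to $L^2$. With the cut-off functions $\chi_j$ from the proof of Lemma \ref{lem:weighted}, we have $\db(\chi_jV)\to\db V$ in $L^2$. Therefore $\Pi(\db V)=0$, that is, $\alpha=\Pi\beta$.
\end{proof}

\begin{thmA}
For the Cheng--Yau metric of $\Omega$, we have isomorphisms of real vector spaces
\[
\ker_{(2)}P\cong H^1_c(\Omega,T)\cong H^{n-1}(\Omega,K\otimes T^*)^* .
\]
\end{thmA}

\begin{proof}
The first isomorphism follows from Proposition \ref{prop:koiso} and Lemmas \ref{lem:inj} and \ref{lem:surj}. The second is Proposition \ref{prop:serre}.
\end{proof}

\section{Examples and Applications}\label{sec:examples}

\subsection{Nondegenerate metrics}
A strictly pseudoconvex domain in a Stein manifold is itself Stein. So $H^{n-1}(\Omega,K\otimes T^*)=0$ for $n\ge2$, by Cartan's Theorem B. Theorem A and Proposition \ref{prop:RB} give the following result, together with a new proof of Matsumoto's theorem for $n\ge3$.

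\begin{thmB}
Let $\Omega$ be a smoothly bounded strictly pseudoconvex domain in a Stein surface. Then its Cheng--Yau metric is nondegenerate. Every CR structure on the contact distribution of $\partial\Omega$ which is sufficiently $C^{2,\gamma}$-close to the natural one is the conformal infinity of an ACH Einstein metric on $\Omega$. This metric is locally unique in the sense of Proposition \ref{prop:RB}.
\end{thmB}

In general, there is a proper map $\pi$ from $\Omega$ onto a Stein space which contracts the maximal compact analytic subset $E$ to finitely many points \cite{Grauert2}. For $F=K\otimes T^*$, the group $H^{n-1}(\Omega,F)$ is the space of sections of $R^{n-1}\pi_*F$. Hence the dimension of the obstruction space depends only on the germ of $\Omega$ along $E$.

\begin{proposition}\label{prop:nondeg}
The Cheng--Yau metric is nondegenerate in each of the following cases.
\begin{enumerate}
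\item $\dim E\le n-2$.
\item $E$ is a smooth hypersurface whose conormal bundle $L$ is ample.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $E$. By Grauert's theorem on formal functions \cite{Grauert1}, it is enough to show that $H^{n-1}(E,\mathcal I^kF/\mathcal I^{k+1}F)=0$ for all $k\ge0$. In the first case, this holds for dimensional reasons.

In the second case, we may assume that $E$ is connected. We have $K|_E=K_E\otimes L$, and $T^*|_E$ is an extension of $T_E^*$ by $L$. By Serre duality on $E$, it suffices to show that
\[
H^0(E,L^{-k-2})=0,\qquad H^0(E,T_E\otimes L^{-k-1})=0 .
\]
The first group is zero because $L$ is ample. By Wahl's theorem \cite{Wahl}, the second is zero unless $(E,L^{k+1})$ is $(\PP^{n-1},\cO(1))$ or $(\PP^1,\cO(2))$. In those cases $K_E\otimes L$ is not ample, which contradicts the positivity of $K$.
\end{proof}

\subsection{Degenerate metrics}
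On a surface, the familiar source of classes in $H^1_c(\Omega,T)$ is a rational curve of self-intersection $-2$, as in the work of Burns and Wahl \cite{BW}. Such a curve cannot occur when $K$ is positive. Our examples use a reducible exceptional set instead.

Fix $n\ge2$ and $d\ge n+1$, and put
\[
p(z)=z_1^{3d-1}+\dots+z_n^{3d-1},\qquad S=\{w^3=p(z)\}\subset\C^{n+1}.
\]
Let $W$ be the quotient of $(\C^n\setminus0)\times(\C^2\setminus0)\times\C$ by the action
\[
(\lambda,\mu)\cdot(t,y_0,y_1,u)=(\lambda t,\ \lambda^{-d}\mu y_0,\ \mu y_1,\ \lambda^{-1}u)
\]
of $(\C^*)^2$. It is the total space of a line bundle, with fibre coordinate $u$, over a $\PP^1$-bundle $B\to\PP^{n-1}$. We write $\cO(a,b)$ for the line bundle whose sections transform by $\lambda^a\mu^b$. We define
\[
X=\{p(t)\,y_0^3=u\,y_1^3\}\subset W,
\]
which is the zero set of a section of $\cO(-1,3)$.

The hypersurface $X$ is covered by two open sets. Where $y_1\ne0$, we put $y=y_0/y_1$. Then $u=p(t)y^3$, and this part of $X$ is the total space of $\cO(-d)$ over $\PP^{n-1}$. Where $y_0\ne0$, we put $v=y_1/y_0$, and the equation becomes $p(t)=uv^3$. Since $\{p=0\}\subset\PP^{n-1}$ is smooth, $X$ is smooth.

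The functions
\[
z=ut,\qquad w=u^dv=p(t)^dy^{3d-1}
\]
are holomorphic on $X$ and satisfy $w^3=p(z)$. They define a proper map $\pi:X\to S$, with
\[
E=\pi^{-1}(0)=\{u=0\}=\{y_0=u=0\}\cup\{p(t)=u=0\}.
\]
The map $\pi$ is biholomorphic from $X\setminus E$ to $S\setminus0$; its inverse is given by $t=z$, $u=1$, $v=w$. We set
\[
\Omega=\pi^{-1}\{|z|^2+|w|^2<1\}.
\]

\begin{lemma}\label{lem:example}
The domain $\Omega$ is smoothly bounded and strictly pseudoconvex, and $K_X$ is positive.
\end{lemma}

\begin{proof}
The flow $(z,w)\mapsto(e^{3s}z,e^{(3d-1)s}w)$ preserves $S$ and is transverse to the unit sphere. The function $|z|^2+|w|^2$ is strictly plurisubharmonic on $X\setminus E$. This proves the first assertion.

The degrees of the homogeneous coordinates of $W$ add up to $(n-d-1,2)$. By adjunction, $K_X=\cO(d-n,1)|_X$. The line bundle $\cO(d-n,1)$ on $B$ is the tautological quotient bundle of $\cO(d-n)\oplus\cO(2d-n)$, so it is ample because $d>n$. We pull back a positively curved metric from $B$ to $W$ and multiply it by $e^{-|z|^2}$. The form $i\partial\db|z|^2$ is semipositive, and it is positive on the fibres of $W\to B$. So the resulting metric has positive curvature.
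\end{proof}

Thus $\Omega$ carries a Cheng--Yau metric. We now construct vector fields with poles along $E$.

The action $(y_0,u)\mapsto(\tau y_0,\tau^3u)$ of $\C^*$ preserves $X$. Its generator is
\[
\theta=y\,\partial_y=3u\,\partial_u-v\,\partial_v .
\]
Let $q$ be a homogeneous polynomial of degree $d-1$. Then $q(t)/(uv)=q(t)/(p(t)y^2)$ is a meromorphic function on $X$, and we define
\[
\xi=\frac{q(t)}{uv}\,\theta .
\]
Let $D=\{y_1=0\}\subset X$. On $X\setminus D$ we have
\begin{equation}\label{eq:xi1}
\xi=\frac{q(t)}{p(t)\,y}\,\partial_y ,
\end{equation}
and this has poles only along $E$.

At a point of $D$ we have $p(t)=0$. We choose local coordinates $(x_1,\dots,x_{n-2},p)$ on $\PP^{n-1}$ there. Then $(x,u,v)$ are local coordinates on $X$, in which $E=\{u=0\}$, $D=\{v=0\}$ and
\begin{equation}\label{eq:xi2}
\xi=-\frac qu\,\partial_v+\frac{3q}{v}\,\partial_u .
\end{equation}
The first term has poles only along $E$, and the second has poles only along $D$. This separation is what allows us to discard the noncompact polar divisor $D$.

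\begin{thmC}
For the Cheng--Yau metric of this domain $\Omega$, we have
\[
\dim_{\mathbb R}\ker_{(2)}P\ge2\binom{n+d-2}{n-1}.
\]
\end{thmC}

\begin{proof}
Let $U_0=X\setminus D$ and $\xi_0=\xi|_{U_0}$. Cover the compact set $E\cap D$ by finitely many patches $U_1,\dots,U_r$ as above, and let $\xi_j$ be the first term of \eqref{eq:xi2} on $U_j$. Each $\xi_j$ is holomorphic on $U_j\setminus E$, and each $\xi-\xi_j$ is holomorphic on $U_j\setminus D$. So $\xi_j-\xi_k$ is holomorphic on $U_j\cap U_k$ outside $E\cap D$. This set has codimension two, so $\xi_j-\xi_k$ is holomorphic on all of $U_j\cap U_k$.

Choose smooth functions $\chi_j$ with compact support in $U_j\cap\Omega$ such that $\sum_j\chi_j=1$ near $E$. On $\Omega\setminus E$ we put
\[
Z_q=\sum_j\chi_j\xi_j,\qquad\beta_q=\db Z_q .
\]
Near a point of $E\cap U_k$, we have
\[
Z_q-\xi_k=\sum_j\chi_j(\xi_j-\xi_k),
\]
which is smooth across $E$. Hence $\beta_q$ extends to a smooth $\db$-closed form with compact support in $\Omega$. It depends linearly on $q$.

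Suppose that $\beta_q=\db V$ with $V$ smooth and compactly supported in $\Omega$. Then $Z_q-V$ is holomorphic on the connected manifold $\Omega\setminus E$ and vanishes near $\partial\Omega$. So $Z_q=V$, and $Z_q$ is bounded near $E$. But near a general point of $\{y=0\}$, the field $Z_q$ differs from \eqref{eq:xi1} by a smooth field. This forces $q=0$.

Therefore $q\mapsto[\beta_q]$ embeds the space of homogeneous polynomials of degree $d-1$ into $H^1_c(\Omega,T)$. This space has complex dimension $\binom{n+d-2}{n-1}$, and the result follows from Theorem A.
\end{proof}

The smallest example has $n=2$ and $d=3$. It is the minimal resolution of $w^3=z_1^8+z_2^8$, whose exceptional set consists of a rational $(-3)$-curve meeting eight disjoint rational $(-3)$-curves. Its obstruction space has real dimension at least six.

\begin{thebibliography}{99}
\bibitem{Agmon} S. Agmon. {\it Lectures on exponential decay of solutions of second-order elliptic equations}. Mathematical Notes 29, Princeton University Press, 1982.
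\bibitem{AG} A. Andreotti, H. Grauert. {\it Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}. Bull. Soc. Math. France 90 (1962), 193--259.
\bibitem{Besse} A. L. Besse. {\it Einstein manifolds}. Springer, 1987.
\bibitem{Biquard} O. Biquard. {\it M\'etriques d'Einstein asymptotiquement sym\'etriques}. Ast\'erisque 265 (2000).
\bibitem{BR} O. Biquard, Y. Rollin. {\it Wormholes in ACH Einstein manifolds}. Trans. Amer. Math. Soc. 361 (2009), 2021--2046.
\bibitem{BW} D. Burns, J. Wahl. {\it Local contributions to global deformations of surfaces}. Invent. Math. 26 (1974), 67--88.
\bibitem{CV} E. Calabi, E. Vesentini. {\it On compact, locally symmetric K\"ahler manifolds}. Ann. of Math. 71 (1960), 472--507.
\bibitem{CY} S.-Y. Cheng, S.-T. Yau. {\it On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation}. Comm. Pure Appl. Math. 33 (1980), 507--544.
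\bibitem{GL} C. R. Graham, J. M. Lee. {\it Einstein metrics with prescribed conformal infinity on the ball}. Adv. Math. 87 (1991), 186--225.
\bibitem{Grauert1} H. Grauert. {\it Ein Theorem der analytischen Garbentheorie und die Modulr\"aume komplexer Strukturen}. Publ. Math. IH\'ES 5 (1960), 5--64.
\bibitem{Grauert2} H. Grauert. {\it \"Uber Modifikationen und exzeptionelle analytische Mengen}. Math. Ann. 146 (1962), 331--368.
\bibitem{Hor} L. H\"ormander. {\it $L^2$ estimates and existence theorems for the $\bar\partial$ operator}. Acta Math. 113 (1965), 89--152.
\bibitem{Koiso} N. Koiso. {\it Einstein metrics and complex structures}. Invent. Math. 73 (1983), 71--106.
\bibitem{LM} J. M. Lee, R. Melrose. {\it Boundary behaviour of the complex Monge--Amp\`ere equation}. Acta Math. 148 (1982), 159--192.
\bibitem{Mat1} Y. Matsumoto. {\it Deformation of Einstein metrics and $L^2$ cohomology on strictly pseudoconvex domains}. arXiv:1603.02216.
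\bibitem{Mat2} Y. Matsumoto. {\it Einstein metrics on strictly pseudoconvex domains from the viewpoint of bulk-boundary correspondence}. arXiv:1803.10380.
\bibitem{Roth} J. C. Roth. {\it Perturbation of K\"ahler--Einstein metrics}. Ph.D. thesis, University of Washington, 1999.
\bibitem{Serre} J.-P. Serre. {\it Un th\'eor\`eme de dualit\'e}. Comment. Math. Helv. 29 (1955), 9--26.
\bibitem{vC} C. van Coevering. {\it K\"ahler--Einstein metrics on strictly pseudoconvex domains}. Ann. Global Anal. Geom. 42 (2012), 287--315.
\bibitem{Wahl} J. Wahl. {\it A cohomological characterization of $\PP^n$}. Invent. Math. 72 (1983), 315--322.
\end{thebibliography}

\end{document}
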